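\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\R}{\mathbb R}
\renewcommand{\phi}{\varphi}

\begin{document}

\baselineskip=17pt

\title{Homomorphisms to fundamental groups of\\ planar and one-dimensional sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be any connected, locally path connected, metrizable space. Let $Y$ be any one-dimensional metrizable space, or any subset of a surface other than a sphere or a projective plane. We show that each homomorphism $\pi_1(X)\to\pi_1(Y)$ is induced, after a change of base point, by a continuous map, and that this map is unique up to homotopy.

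It follows that connected, locally path connected sets of this kind, compact or not, are classified up to homotopy equivalence by their fundamental groups.
\end{abstract}

\section{Introduction}

A homomorphism from the fundamental group of a connected CW-complex to that of an aspherical one comes from a map, and the map is unique up to homotopy. One-dimensional spaces and planar sets are aspherical too \cite{cf1,ccz}, but when the spaces are locally complicated a map cannot be built one cell at a time. There is also no evident reason for an abstract homomorphism to send small loops to conjugates of small loops. The following theorem is therefore a strong rigidity statement. In it, $\widehat\alpha$ denotes the change of base point along $\alpha$.

\textbf{Theorem A} \emph{Suppose that each of $X$ and $Y$ is a one-dimensional or planar Peano continuum. Then any homomorphism $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ satisfies $\widehat\alpha\circ\phi=f_*$ for some continuous $f:X\to Y$ and some path $\alpha$ from $y_0$ to $f(x_0)$.}

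Eda proved this when $X$ is a one-dimensional Peano continuum and $Y$ is any one-dimensional metric space \cite{eda1,eda2}. Conner and Kent treated one-dimensional $X$ and planar $Y$ \cite{ck1}, and Kent treated planar $X$ \cite{kent1}. Kent later showed that maps from a Peano continuum to a one-dimensional or planar Peano continuum are determined up to homotopy by their effect on fundamental groups \cite{kent2}. An earlier result of this type, for maps from planar Peano continua to planar sets, is due to Fabel \cite{fabel}. Existence has recently been obtained for some domains of higher dimension by Call, Kennedy, Kent and Starr \cite[Theorem 5.2]{ckks}. There $X$ is formed by attaching a null sequence of circles to a simply connected, locally simply connected Peano continuum, $Y$ is the Hawaiian earring, and $\phi$ satisfies a nondegeneracy condition.

We show that $X$ need not be compact, planar, or of finite dimension, and that $Y$ need not be compact, complete, or locally connected. Call $Y$ \emph{admissible} if it is a one-dimensional metrizable space, or if it is a subset of a surface and is not homeomorphic to $S^2$ or $\R P^2$. In particular all planar sets are admissible. Let $W(\phi)$ be the set of $x\in X$ such that each neighborhood of $x$ contains a loop at $x$ which, when transported to $x_0$, is not in the kernel of $\phi$.

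\textbf{Theorem \ref{main}} \emph{Let $X$ be connected, locally path connected and metrizable, let $Y$ be admissible, and let $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ be a homomorphism.}
\begin{enumerate}[(1)]
\item \emph{There are a continuous map $f:X\to Y$ and a path $\alpha$ from $y_0$ to $f(x_0)$ with $f_*=\widehat\alpha\circ\phi$.}
\item \emph{If $(f',\alpha')$ is another such pair, then $f$ is homotopic to $f'$ rel $W(\phi)$, by a homotopy whose track at $x_0$ is homotopic to $\overline\alpha*\alpha'$.}
\item \emph{If $x_0\in W(\phi)$, then $\phi$ determines $\alpha$ up to homotopy rel endpoints. Otherwise any path starting at $y_0$ can serve as $\alpha$.}
\end{enumerate}

Thus homotopy classes of maps into a path connected admissible space correspond to conjugacy classes of homomorphisms. Examples \ref{exlpc}--\ref{exdim} show that the theorem fails if $X$ is not locally path connected, if $X$ is merely paracompact, or if $Y$ is $S^2$ or $\R P^2$. It also fails for some aspherical two-dimensional polyhedra $Y$.

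There are two difficulties. The first is to find the point of $Y$ to which a point of $W(\phi)$ must be sent. Earlier proofs analyze reduced paths, and in the planar case pass to one-dimensional quotients of a compact $Y$. We instead let $\pi_1(Y)$ act on the Bass--Serre tree of an open cover, and show that the image of the small loops at a point fixes a vertex. The second difficulty is that $X$ need not contain a one-dimensional Peano continuum carrying its fundamental group, as it does in \cite{kent1}. We follow Eda in defining $f$ first on $W(\phi)$, and then extend it through a nerve, in the manner of Dugundji \cite{dug}, working with fundamental groupoids. Theorem A is not used.

\subsection*{Homotopy dimension}

One-dimensional Peano continua with isomorphic fundamental groups are homotopy equivalent \cite{eda2}, and the same is true if either or both of them are planar instead \cite{kent2}. Theorem \ref{main} removes compactness from these results.

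\textbf{Corollary \ref{type}} \emph{Two connected, locally path connected, admissible spaces are homotopy equivalent if and only if their fundamental groups are isomorphic.}

Cannon and Conner asked in \cite{cc2} whether the fundamental group of a planar Peano continuum detects if it has the homotopy type of a one-dimensional space; for the compact case see \cite{ck2,kent2}. We show in Corollary \ref{hdim} that it does so for every connected, locally path connected, admissible space.

\section{Small loops in one-dimensional and planar sets}

Throughout, $I=[0,1]$, $\mathbb D$ is the closed disc, and $B_r(x)$ is an open metric ball. \emph{One-dimensional} means metrizable and of covering dimension at most one. A \emph{surface} is a connected metrizable $2$-manifold, possibly with boundary. Planar sets carry the maximum metric of $\R^2$, so balls in the plane are squares.

A \emph{path class} is a homotopy class of paths rel endpoints. We multiply path classes from left to right, and put $\widehat\alpha(g)=[\alpha]^{-1}g[\alpha]$. A path class \emph{lies in} a set $V$ if one of its representatives has image in $V$. In a metric space, $\|a\|$ is the infimum of the diameters of the representatives of $a$.

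We need the following known facts.

\begin{lem}\label{known}
Let $Y$ be one-dimensional or planar.
\begin{enumerate}[(i)]
\item Every map $S^n\to Y$ with $n\geq2$ is null homotopic \cite{cf1,ccz}.
\item A null homotopic loop in $Y$ is null homotopic in its own image if $Y$ is one-dimensional \cite{cc1}. If $Y$ is planar, it is null homotopic in the intersection of $Y$ with the convex hull of its image (see \cite[Lemma 13]{fz} and \cite{kent1}).
\item If $Y$ is compact, then $\pi_1(Y,y_0)$ is locally free \cite{cf2,fz}.
\end{enumerate}
\end{lem}

Any one relation in $\pi_1(Y,y_0)$ already holds in a compact subset of $Y$. So (iii) shows that $\pi_1(Y,y_0)$ is torsion-free whether or not $Y$ is compact.

The only property of the domain that matters in this section is that certain nested equations can be solved. The use of such equations goes back to Higman \cite{hig} and Dudley \cite{dud}; compare the Higman-complete groups of \cite{hh}.

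\begin{defn}
A sequence $\Gamma_1\supset\Gamma_2\supset\cdots$ of subgroups of a group is \emph{complete} if, for every choice of words $w_n(t)\in\Gamma_n*\langle t\rangle$, there are $x_n\in\Gamma_n$ with $x_n=w_n(x_{n+1})$ for all $n$.
\end{defn}

Tails and homomorphic images of complete sequences are complete.

\begin{lem}\label{complete}
Let $x$ be a point of a metric space $X$, and let $G_n$ be the group of elements of $\pi_1(X,x)$ that lie in $B_{1/n}(x)$. Then $(G_n)$ is complete.
\end{lem}

\begin{proof}
Write $w_n$ as a nonempty string whose letters are $t^{\pm1}$ and loops at $x$ in $B_{1/n}(x)$. For a loop $\xi$ at $x$, let $w_n(\xi)$ be the concatenation, on intervals of equal length, obtained by substituting $\xi$ for $t$. For $m\geq n$ put $\xi_{n,m}=w_n(w_{n+1}(\cdots w_m(c)\cdots))$, where $c$ is the constant loop. If $m'>m$, then at any parameter where $\xi_{n,m}$ and $\xi_{n,m'}$ differ, the first has value $x$ and the second has value in $B_{1/m}(x)$. Hence $\xi_{n,m}$ is eventually constant in $m$ at each parameter, and converges uniformly to a loop $\xi_n$ in $B_{1/n}(x)$. These loops satisfy $\xi_n=w_n(\xi_{n+1})$.
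\end{proof}

The next lemma is close to Eda's theorem on homomorphisms to free products \cite{eda3}, and to the theorem of Bogopolski and Corson on acylindrical actions of the Hawaiian earring group \cite{bc}. The case we need has a short direct proof.

\begin{lem}\label{tree}
Let a torsion-free group $G$ act without inversions on a simplicial tree $T$, so that each nontrivial element fixes at most one edge. If $(\Gamma_n)$ is a complete sequence in $G$, then some $\Gamma_n$ fixes a vertex.
\end{lem}

\begin{proof}
Recall that the product of two elliptic elements is elliptic if and only if their fixed trees meet \cite[I.6.5]{serre}. Here the fixed tree of a nontrivial elliptic element is a vertex or an edge. Since finitely many pairwise intersecting subtrees have a common vertex, a subgroup consisting of elliptic elements fixes a vertex. So if the lemma fails, each $\Gamma_n$ contains a hyperbolic element $h_n$, which we may take to have translation length at least $2$.

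Fix a vertex $o$ and put $|g|=d(o,go)$. For $k\geq1$ we have
\begin{equation}\label{powers}
|g^k|\geq|g|-2\ \text{ for all } g,\qquad |g^k|\geq k\ \text{ for hyperbolic } g.
\end{equation}
For hyperbolic $g$ this follows from $|g^k|=k\ell+2d(o,L)$, where $L$ is the axis and $\ell$ the translation length. For elliptic $g\neq1$ it follows from $|g|=2d(o,\Fix g)$, because $\Fix g^k$ contains $\Fix g$ and has diameter at most $1$.

Define
\[
v_n(t)=h_nt\quad(n\text{ even}),\qquad v_n(t)=t\,h_nth_n^{-1}=(th_n)^2h_n^{-2}\quad(n\text{ odd}).
\]
By \eqref{powers}, $|v_n(g)|\geq|g|-3|h_n|-2$ for all $g$. Put $c_n=3|h_n|+4$ and $k_n=n+c_1+\cdots+c_n$, and solve the equations $x_n=v_n(x_{n+1}^{k_n})$. Then $|x_n|\geq|x_{n+1}|-c_n$ for all $n$, and $|x_n|\geq k_n-c_n$ whenever $x_{n+1}$ is hyperbolic. In the latter case $|x_1|\geq k_n-(c_1+\cdots+c_n)=n$. Therefore $x_n$ is elliptic for all large $n$.

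Take $n$ large and even. Then $g=x_{n+2}^{k_{n+1}}$ is elliptic, and $x_{n+1}=g\cdot h_{n+1}gh_{n+1}^{-1}$. If $g\neq1$, the trees $\Fix g$ and $h_{n+1}\Fix g$ are disjoint, and $x_{n+1}$ is hyperbolic. If $g=1$, then $x_{n+1}=1$ and $x_n=h_n$ is hyperbolic. Both are impossible.
\end{proof}

\begin{cor}\label{slender}
Let $G$ be a free group, or the fundamental group of a surface other than $\R P^2$. Then every complete sequence in $G$ is eventually trivial.
\end{cor}

\begin{proof}
For a free group, which is Higman's case, apply Lemma \ref{tree} to a Cayley tree. Surfaces that are not closed have free fundamental groups. The group of a closed surface other than $S^2$ or $\R P^2$ maps onto $\mathbb Z$, and the kernel is free because it is the group of a noncompact surface. Apply the free case first to $\mathbb Z$ and then to the kernel.
\end{proof}

We next restrict the ways in which two loops can be conjugate. Cutting a homotopy along a line or a zero-dimensional set is a familiar device; see \cite{cc1,ccz,ck1}.

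\begin{lem}\label{annulus}
Suppose either that $Y$ is one-dimensional and $O\subset Y$ is open, or that $Y$ is planar and $O$ is $Y\cap(J\times\R)$ or $Y\cap(\R\times J)$ for an open set $J\subset\R$. Let $c,c'$ be nontrivial classes of loops that lie in $O$, and let $b$ be a path class with $cb=bc'$. Then $b$ lies in $O$.
\end{lem}

\begin{proof}
Let $A=\{z\in\mathbb C\mid 1\leq|z|\leq2\}$. There is a map $h:A\to Y$ whose outer and inner boundary loops are loops in $O$ representing $c$ and $c'$, and whose restriction to the segment from $2$ to $1$ represents $b$. Put $K=h(\partial A)$.

There is a closed set $C\subset Y\setminus K$ such that every path from $K$ to $Y\setminus O$ meets $C$, and every subcontinuum of $C$ is a point or an arc. In the one-dimensional case, the large inductive dimension of $Y$ is at most one \cite[7.3.2]{eng}, and we take a zero-dimensional partition between $K$ and $Y\setminus O$. In the planar case we take the intersection of $Y$ with finitely many parallel lines.

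Suppose that the compact set $E=h^{-1}(C)$ separates the two boundary circles. Then so does some component $E_0$ of $E$. Let $\Delta$ be the disc $|z|\leq2$, and let $\Omega\subset A$ be the component of $\Delta\setminus E_0$ containing $\partial\Delta$. As $h(E_0)$ is a point or an arc, $h|_{E_0}$ extends to a map $\Delta\setminus\Omega\to h(E_0)$. Pasting this to $h|_{\Omega\cup E_0}$ shows that $c$ is trivial, which it is not.

So there is a path from $2$ to $1$ in $A\setminus E$. Its image under $h$ is a path in $O$ representing $c^kb$ for some integer $k$. Since $c$ lies in $O$, so does $b$.
\end{proof}

\begin{cor}\label{short}
Let $Y$ be a one-dimensional metric space or a planar set. If $c,c'$ are nontrivial classes of loops with $\|c\|,\|c'\|<\epsilon$, and $cb=bc'$, then $\|b\|<2\epsilon$.
\end{cor}

\begin{proof}
If $Y$ is one-dimensional, then $c$ and $c'$ lie in open sets $U$ and $U'$ of diameter less than $\epsilon$. By Lemma \ref{annulus}, $b$ lies in $U\cup U'$. In particular $U$ meets $U'$, and $\|b\|<2\epsilon$.

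If $Y$ is planar, choose representatives $\gamma,\gamma'$ in open squares $J\times L$ and $J'\times L'$ with sides shorter than $\epsilon$. By Lemma \ref{annulus}, $b$ has a representative $\beta$ in $O=Y\cap((J\cup J')\times\R)$. Hence $J\cup J'$ is an interval, and Lemma \ref{known}(ii) shows that $\gamma*\beta$ is homotopic to $\beta*\gamma'$ within $O$. Now apply Lemma \ref{annulus} to the planar set $O$ and the open set $L\cup L'$. We find that $b$ lies in $(J\cup J')\times(L\cup L')$ and that $L\cup L'$ is an interval.
\end{proof}

\begin{lem}\label{small}
Let $Y$ be a one-dimensional metric space or a planar set, and let $(\Gamma_n)$ be a complete sequence in $G=\pi_1(Y,y_0)$. For each $\epsilon>0$ there are an $n$ and a path class $a$ starting at $y_0$ such that $\|a^{-1}ga\|\leq\epsilon$ for all $g\in\Gamma_n$.
\end{lem}

\begin{proof}
Let $\{U_i\}$ be a locally finite open cover of $Y$ in which no point belongs to three members. Let $O$ be the set of points that belong to two members, and assume that $O$ is as in Lemma \ref{annulus}. We claim that, for some $n$, some $i$ and some path class $a$, all elements of $a^{-1}\Gamma_na$ lie in $U_i$.

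Let $P$ be the set of path classes starting at $y_0$, with $G$ acting on the left. For an open set $U$, call two elements $a,a'\in P$ that end in $U$ equivalent if $a^{-1}a'$ lies in $U$. Call the equivalence classes \emph{sheets over $U$}. An element $g\in G$ preserves the sheet containing $a$ if and only if $a^{-1}ga$ lies in $U$.

Define a graph $T$ whose vertices are the sheets over the sets $U_i$, labelled by $i$, and whose edges are the sheets over $O$. Since $O$ is the disjoint union of the open sets $U_i\cap U_j$, an edge is a sheet over just one of them. It joins the sheet over $U_i$ and the sheet over $U_j$ that contain it. The group $G$ acts on $T$ preserving labels, hence without inversions. By Lemma \ref{annulus}, a nontrivial element fixes at most one edge.

To see that $T$ is a tree, give its edges length one, and choose a partition of unity with $\{\lambda_i>0\}=U_i$. Define $\tau:P\to T$ by sending a class $a$ that ends at $y$ to the point with barycentric coordinates $\lambda_i(y)$ in the vertex or edge spanned by the sheets containing $a$. Let $D$ be $I$ or $\mathbb D$. A map $h:D\to Y$, together with a class $a\in P$ ending at $h(z_0)$, lifts to the function $\tilde h:D\to P$ with $\tilde h(z)=a[h\circ\gamma_z]$, where $\gamma_z$ is any path from $z_0$ to $z$. Preimages of sheets under $\tilde h$ are open, so $\tau\circ\tilde h$ is continuous.

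Each sheet over $U_i$ is sent by $\tau$ into the open star of the corresponding vertex, and any two elements of $P$ are joined by a lifted path. Thus $T$ is connected. Suppose that $T$ has a circuit with edges $e_1,\dots,e_m$. Choose $a_k\in e_k$ and put $a_0=a_m$. Then $a_k=a_{k-1}[\gamma_k]$ for a path $\gamma_k$ in the member of the cover that labels the intervening vertex. The loop $\gamma_1*\cdots*\gamma_m$ is null homotopic, so $\tau$ sends its lift to a null homotopic loop in $T$. But this loop passes from each edge of the circuit to the next inside the open star of the intervening vertex, so it is homotopic to the circuit. This is a contradiction. Hence $T$ is a tree, and Lemma \ref{tree} proves the claim.

If $Y$ is one-dimensional, it has a cover as above with mesh at most $\epsilon$ \cite[7.2.4]{eng}, and we are done. If $Y$ is planar, apply the claim to the sets $U_i=Y\cap\bigl((i\epsilon/2,\ i\epsilon/2+\epsilon)\times\R\bigr)$, $i\in\mathbb Z$. By Lemma \ref{known}(ii), the inclusion of $U_i$ is injective on fundamental groups. So a tail of $(a^{-1}\Gamma_na)$ is a complete sequence in a fundamental group of the planar set $U_i$. Applying the claim to $U_i$, with horizontal strips, conjugates a further tail into a square of side $\epsilon$.
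\end{proof}

\begin{defn}
A \emph{center} of a descending sequence $(\Gamma_n)$ of subgroups of $\pi_1(Y,y_0)$ is a path class $a$ from $y_0$ to a point $y\in Y$ with the following property: for each neighborhood $V$ of $y$, there is an $n$ such that all elements of $a^{-1}\Gamma_na$ lie in $V$.
\end{defn}

\begin{lem}\label{center}
If $Y$ is one-dimensional or planar, then every complete sequence of nontrivial subgroups of $\pi_1(Y,y_0)$ has a center.
\end{lem}

\begin{proof}
By Lemma \ref{small} there are path classes $a_k$ from $y_0$ to points $y_k$, $k\geq1$, such that $\|a_k^{-1}ga_k\|<2^{-k}$ for all $g$ in some $\Gamma_{n_k}$. Every $\Gamma_n$ is nontrivial, so Corollary \ref{short} gives
\begin{equation}\label{close}
\|a_k^{-1}a\|<2^{1-k}\quad\text{whenever $\|a^{-1}ga\|<2^{-k}$ for all $g$ in some $\Gamma_m$.}
\end{equation}
In particular $a_k^{-1}a_{k+1}$ has a representative $\beta_k$ of diameter less than $2^{1-k}$. So $(y_k)$ converges to a point $z$ in the completion of $Y$.

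Suppose that $z\in Y$. Then the infinite concatenation $\beta_k*\beta_{k+1}*\cdots$ is a path to $z$ of diameter at most $2^{2-k}$. The class $a=a_k[\beta_k*\beta_{k+1}*\cdots]$ does not depend on $k$, and $\|a^{-1}ga\|<2^{3-k}$ for $g\in\Gamma_{n_k}$. Thus $a$ is a center. It remains to exclude $z\notin Y$.

If $Y$ is one-dimensional and $z\notin Y$, then
\[
d'(y,y')=d(y,y')+\bigl|d(y,z)^{-1}-d(y',z)^{-1}\bigr|
\]
is a compatible metric on $Y$. Repeating the first paragraph with $d'$ gives a $d'$-Cauchy sequence $(y_k')$, which must stay a positive distance from $z$. Since $d\leq d'$, \eqref{close} gives $d(y_k,y_k')<2^{1-k}$. This contradicts $y_k\to z$.

If $Y$ is planar and $z\notin Y$, we may assume that $z=0\in\mathbb C$. Let $Y'=\exp^{-1}(Y)$, a planar set which covers $Y$. By Corollary \ref{slender}, a tail of $(\Gamma_n)$ is trivial in $\pi_1(\mathbb C\setminus\{0\})$. This tail therefore lifts to a complete sequence of nontrivial subgroups in a fundamental group of $Y'$. Repeating the first paragraph in $Y'$ gives classes $a_j'$ whose endpoints $y_j'$ converge to some $z'\in\mathbb C$. For fixed $k$ and all large $j$, continuity of $\exp$ at $z'$ shows that the image of $a'_j$ in $Y$ satisfies the hypothesis of \eqref{close}. Hence $d(y_k,e^{z'})\leq2^{1-k}$ for all $k$. This gives $e^{z'}=0$, which is absurd.
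\end{proof}

The following proposition collects everything that we will use about the target.

\begin{prop}\label{props}
An admissible space $Y$ has the following properties.
\begin{enumerate}[(P1)]
\item Every map $S^n\to Y$ with $n\geq2$ is null homotopic in its own image.
\item Each neighborhood $V$ of a point $y$ contains a neighborhood $V'$ of $y$ such that every loop in $V'$ that is null homotopic in $Y$ is null homotopic in $V$.
\item Each neighborhood $V$ of a point $y$ contains a neighborhood $V'$ of $y$ with the following property. Let $b$ be a path class from $y$ to a point $y'$. Suppose that, for each neighborhood $V''$ of $y'$, there is a nontrivial $c'\in\pi_1(Y,y')$ lying in $V''$ such that $bc'b^{-1}$ lies in $V'$. Then $b$ lies in $V$.
\item Every complete sequence of nontrivial subgroups of $\pi_1(Y,y_0)$ has exactly one center.
\end{enumerate}
\end{prop}

\begin{proof}
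First let $Y$ be one-dimensional or planar. Then (P1) is Lemma \ref{known}(i) applied to the image, and (P2) follows from Lemma \ref{known}(ii). For (P3), choose $\epsilon$ with $B_{2\epsilon}(y)\subset V$, put $V'=B_{\epsilon/3}(y)$, and apply Corollary \ref{short} with $V''=B_{\epsilon/3}(y')$. Centers exist by Lemma \ref{center}.

Now let $Y$ be a subset of a surface $M$. After attaching an open collar to the boundary, or deleting a point from $S^2$ or $\R P^2$, we may assume that $M$ has universal cover $q:\R^2\to M$. Then $Y'=q^{-1}(Y)$ is a planar set covering $Y$. Spheres lift to $Y'$, which gives (P1).

Given $y$ and $V$, choose a lift $\tilde y$ and an $\epsilon>0$ such that $q$ is injective on the square $B_{2\epsilon}(\tilde y)$ and $Y\cap q(B_{2\epsilon}(\tilde y))\subset V$. Put $V'=Y\cap q(B_{\epsilon/3}(\tilde y))$. Loops in $V'$ lift to loops in $B_{\epsilon/3}(\tilde y)$, and null homotopies lift, which gives (P2). For (P3), lift $b$ to a class from $\tilde y$ to a point $\tilde y'$. Take $V''=Y\cap q(B_\delta(\tilde y'))$, with $\delta\leq\epsilon/3$ so small that $q$ is injective on $B_\delta(\tilde y')$. The classes $c'$ and $c=bc'b^{-1}$ and the relation $cb=bc'$ all lift to $Y'$. By Corollary \ref{short} the lift of $b$ lies in $B_{2\epsilon}(\tilde y)$.

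By Corollary \ref{slender}, a complete sequence in $\pi_1(Y,y_0)$ has a tail that is trivial in $\pi_1(M)$. This tail lifts to $Y'$, and a center of the lift projects to a center.

Finally, for any admissible $Y$, let $a$ and $a'$ be two centers of a sequence of nontrivial subgroups, with $a$ ending at $y$. Apply (P3) to $b=a^{-1}a'$, taking $c'=(a')^{-1}ga'$ for a nontrivial $g\in\Gamma_n$ with $n$ large. We find that $b$ lies in every neighborhood of $y$. So $b$ is represented by each of a sequence of loops $\gamma_k$ that shrink to $y$. By (P2) there are homotopies from $\gamma_k$ to $\gamma_{k+1}$ that also shrink to $y$. Their infinite concatenation contracts $\gamma_1$. Hence $a=a'$.
\end{proof}

\section{Locally path connected to admissible}

For a path connected metric space $Z$, let $Z^\ell$ be the set $Z$ with the metric in which the distance between two points is the infimum of the diameters of the paths joining them. A function from a locally path connected space into $Z$ is continuous if and only if it is continuous into $Z^\ell$. Open balls in $Z^\ell$ are path connected. If $Z$ is locally path connected, then $Z^\ell$ and $Z$ have the same topology.

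Let $\Pi(Z)$ be the fundamental groupoid of $Z$. A functor $\Phi:\Pi(Z)\to\Pi(Y)$ assigns a point $\Phi(z)$ to each point and a path class $\Phi[\gamma]$ to each path class, with no continuity assumed. Suppose that we choose, for each $z$, a path class $\eta_z$ starting at $\Phi(z)$. Then
\[
[\gamma]\mapsto\eta_{\gamma(0)}^{-1}\,\Phi[\gamma]\,\eta_{\gamma(1)}
\]
is another functor, which we call the \emph{conjugate of $\Phi$ by $\eta$}.

In the next two lemmas $Z$ is connected, locally path connected and metrizable, and $Y$ is admissible with a fixed metric. The first lemma is a form of unique path lifting; compare \cite{bf}.

\begin{lem}\label{functor}
Let $\Psi:\Pi(Z)\to\Pi(Y)$ be a functor. Suppose that, for each $z$ and each neighborhood $V$ of $\Psi(z)$, there is a neighborhood $U$ of $z$ such that $\Psi[\gamma]$ lies in $V$ for all paths $\gamma$ in $U$ starting at $z$. Then $f(z)=\Psi(z)$ is continuous, and $\Psi[\gamma]=[f\circ\gamma]$ for every path $\gamma$.
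\end{lem}

\begin{proof}
Continuity of $f$ follows from local path connectedness. Fix $\gamma:I\to Z$. By the hypothesis and the compactness of $I$, $\bigl\|\Psi[\gamma|_J]\bigr\|$ tends to $0$ uniformly with the length of the interval $J$. For each dyadic interval $J$ of length $2^{-k}$, choose a representative $\delta_J:J\to Y$ of $\Psi[\gamma|_J]$ with diameter less than $\|\Psi[\gamma|_J]\|+2^{-k}$. For fixed $k$ these fit together into a path $\delta_k$ representing $\Psi[\gamma]$, and $\delta_k\to f\circ\gamma$ uniformly.

The paths $\delta_k|_J$ and $\delta_{k+1}|_J$ are homotopic rel endpoints. They meet the compact set $f(\gamma(I))$, and their diameters tend to $0$ uniformly as $k\to\infty$. By (P2) and compactness, we can choose homotopies between them whose diameters also tend to $0$ uniformly. This gives homotopies from $\delta_k$ to $\delta_{k+1}$ that converge uniformly to the constant homotopy at $f\circ\gamma$. Their infinite concatenation is a homotopy rel endpoints from $\delta_0$ to $f\circ\gamma$.
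\end{proof}

\begin{lem}\label{extend}
Let $A\subset Z$ be closed and nonempty, and let $\Phi:\Pi(Z)\to\Pi(Y)$ be a functor with the following properties.
\begin{enumerate}[(a)]
\item For each $a\in A$ and each neighborhood $V$ of $\Phi(a)$, there is a neighborhood $U$ of $a$ such that $\Phi[\gamma]$ lies in $V$ for all paths $\gamma$ in $U$ from $a$ to a point of $A$.
\item Each point of $Z\setminus A$ has a neighborhood all of whose loops are sent by $\Phi$ to trivial classes.
\end{enumerate}
Then there is a continuous map $f:Z\to Y$ such that $f(a)=\Phi(a)$ for $a\in A$, and $[f\circ\gamma]=\Phi[\gamma]$ for all paths $\gamma$ with both endpoints in $A$.
\end{lem}

\begin{proof}
Give $Z$ a metric with path connected open balls, and put $\rho(z)=d(z,A)$. For $z\notin A$, choose $0<r(z)\leq\rho(z)/2$ such that $\Phi$ kills all loops in $B_{3r(z)}(z)$. Take a locally finite partition of unity $\{\lambda_i\}$ on $Z\setminus A$ in which each set $\{\lambda_i>0\}$ is nonempty and contained in a ball $B_i=B_{r(z_i)}(z_i)$. Let $N$ be the nerve of the sets $\{\lambda_i>0\}$, with the weak topology, and let $\kappa:Z\setminus A\to N$ be the map with barycentric coordinates $\lambda_i$. Write $\sigma(z)$ for the simplex spanned by those $i$ with $\lambda_i(z)>0$. If $B_i$ meets $B_j$, both are contained in the larger of them with its radius tripled. So $\Phi$ kills all loops in $B_i\cup B_j$.

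For each $i$ choose a path $p_i$ in $B_{2\rho(z_i)}(z_i)$ from a point $a_i\in A$ to $z_i$. For $z\in B_i$ put $u_i(z)=\Phi[p_i*q]$, where $q$ is a path in $B_i$ from $z_i$ to $z$. This does not depend on $q$. For an edge $ij$ of $N$, the class
\[
u_{ij}=u_i(z)\,u_j(z)^{-1},\qquad z\in B_i\cap B_j,
\]
does not depend on $z$. For a triangle $ijk$ we get $u_{ij}u_{jk}=u_{ik}$ by using a common point of the three balls.

We define a map $g:N\to Y$ by induction on skeleta. For a simplex $\sigma$, let $\rho_\sigma$ be the least of the positive numbers $\rho(z_i)$, $i\in\sigma$. Send the vertex $i$ to $\Phi(a_i)$. Send an edge $\sigma=ij$ to a representative of $u_{ij}$ with diameter less than $\|u_{ij}\|+\rho_\sigma$. The boundary of each triangle $\sigma$ is now sent to a null homotopic loop. Choose an extension over $\sigma$ whose diameter is within $\rho_\sigma$ of the infimum over all extensions. For $\dim\sigma\geq3$, use (P1) to extend with $g(\sigma)=g(\partial\sigma)$. Thus the image of any simplex is the image of its $2$-skeleton. Put
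\[
f(z)=\Phi(z)\ \text{ for } z\in A,\qquad f(z)=g(\kappa(z))\ \text{ for } z\notin A.
\]

For $z\notin A$ and $i\in\sigma(z)$, let $s_i(z)$ be the segment from the vertex $i$ to $\kappa(z)$, and put
\[
\eta_z=u_i(z)^{-1}\,[g\circ s_i(z)].
\]
This class runs from $\Phi(z)$ to $f(z)$. It does not depend on $i$, because $[g\circ s_i(z)]=u_{ij}[g\circ s_j(z)]$. For $z\in A$ let $\eta_z$ be trivial. Let $\Psi$ be the conjugate of $\Phi$ by $\eta$. Then $\Psi(z)=f(z)$, and $\Psi$ agrees with $\Phi$ on paths with endpoints in $A$. So it suffices to check the hypothesis of Lemma \ref{functor} for $\Psi$.

If $\gamma$ is a path in $\{\lambda_i>0\}$ from $z$ to $z'$, then $u_i(z')=u_i(z)\Phi[\gamma]$. Hence
\[
\Psi[\gamma]=[g\circ s_i(z)]^{-1}[g\circ s_i(z')]=[f\circ\gamma],
\]
where the second equality comes from the homotopy formed by the segments $s_i(\gamma(t))$. As $f$ is continuous on $Z\setminus A$, the hypothesis holds at all points outside $A$.

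Now fix $a\in A$, and let $\gamma$ be a path in $B_\delta(a)$ from $a$ to a point $z$. We must show that $\|\Psi[\gamma]\|$ is bounded by a quantity that tends to $0$ with $\delta$. For $z\in A$ this is (a), so suppose that $z\notin A$. For $i\in\sigma(z)$ we have $\rho(z_i)\leq d(z_i,a)<\rho(z_i)/2+\delta$. Hence $\rho(z_i)<2\delta$ and $d(z_i,a)<2\delta$, so both $p_i$ and $B_i$ are contained in $B_{6\delta}(a)$. The class
\[
v_i=\Phi[\gamma]\,u_i(z)^{-1}
\]
is therefore the image under $\Phi$ of a path in $B_{6\delta}(a)$ from $a$ to $a_i\in A$. By (a), $\|v_i\|\leq\omega(\delta)$, where $\omega(\delta)\to0$ as $\delta\to0$.

Since $u_{ij}=v_i^{-1}v_j$, the map $g$ sends the $1$-skeleton of $\sigma(z)$ to within $3\omega(\delta)+2\delta$ of $\Phi(a)$. By (P2) at $\Phi(a)$ and the choice of the extensions over triangles, $g$ sends the $2$-skeleton of $\sigma(z)$ to within $\omega'(\delta)$ of $\Phi(a)$, where $\omega'(\delta)\to0$ and $\omega'$ does not depend on $z$. The same is then true of all of $\sigma(z)$, whatever its dimension. Thus $\Psi[\gamma]=v_i[g\circ s_i(z)]$ satisfies $\|\Psi[\gamma]\|\leq\omega(\delta)+2\omega'(\delta)$.
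\end{proof}

\begin{thm}\label{main}
Let $X$ be connected, locally path connected and metrizable, let $Y$ be admissible, and let $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ be a homomorphism.
\begin{enumerate}[(1)]
\item There are a continuous map $f:X\to Y$ and a path $\alpha$ from $y_0$ to $f(x_0)$ with $f_*=\widehat\alpha\circ\phi$.
\item If $(f',\alpha')$ is another such pair, then $f$ is homotopic to $f'$ rel $W(\phi)$, by a homotopy whose track at $x_0$ is homotopic to $\overline\alpha*\alpha'$.
\item If $x_0\in W(\phi)$, then $\phi$ determines $\alpha$ up to homotopy rel endpoints. Otherwise any path starting at $y_0$ can serve as $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $W=W(\phi)$. Choose paths $p_x$ from $x_0$ to $x$, with $p_{x_0}$ constant. Define a functor $\Phi_0$, sending all points to $y_0$, by
\[
\Phi_0[\gamma]=\phi\bigl([p_{\gamma(0)}*\gamma*\overline{p_{\gamma(1)}}]\bigr).
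\]
A point $x\notin W$ has a path connected open neighborhood in which $\Phi_0$ kills all loops at $x$, and hence all loops. In particular $W$ is closed.

For $x\in W$, let $G_n(x)$ be the groups of Lemma \ref{complete}. Their images under $\Phi_0$ form a complete sequence of nontrivial subgroups of $\pi_1(Y,y_0)$. Let $a_x$ be its center, given by (P4). For $x\notin W$, let $a_x$ be any path class starting at $y_0$. Let $\Phi$ be the conjugate of $\Phi_0$ by the classes $a_x$.

We apply Lemma \ref{extend} with $A=W\cup\{x_0\}$. Condition (b) has been checked. If $x_0\notin W$, then $x_0$ is isolated in $A$ and small loops at $x_0$ are killed, so (a) holds at $x_0$.

To check (a) at $x\in W$, let $V$ be a neighborhood of $\Phi(x)$, and take $V'$ from (P3). Since $a_x$ is a center, $x$ has an open neighborhood $U$ such that $\Phi$ sends all loops in $U$ at $x$ to classes lying in $V'$. We may assume that $U\cap A\subset W$. Let $\gamma$ be a path in $U$ from $x$ to a point $x'\in W$, put $b=\Phi[\gamma]$, and let $V''$ be a neighborhood of $\Phi(x')$. Since $a_{x'}$ is a center of a sequence of nontrivial groups, there is a loop $\xi$ in $U$ at $x'$ such that $c'=\Phi[\xi]$ is nontrivial and lies in $V''$. The class $bc'b^{-1}=\Phi[\gamma*\xi*\overline\gamma]$ lies in $V'$. By (P3), $b$ lies in $V$.

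Lemma \ref{extend} now gives a map $f$ with $f_*(g)=a_{x_0}^{-1}\phi(g)a_{x_0}$ for all $g\in\pi_1(X,x_0)$. This proves (1). It also proves the second assertion of (3), since $a_{x_0}$ was arbitrary when $x_0\notin W$.

Next let $(f,\alpha)$ and $(f',\alpha')$ be any two pairs as in (1). The class
\[
\theta_x=[f\circ p_x]^{-1}\,[\overline\alpha*\alpha']\,[f'\circ p_x]
\]
runs from $f(x)$ to $f'(x)$. The equations $f_*=\widehat\alpha\circ\phi$ and $f'_*=\widehat{\alpha'}\circ\phi$ show that it does not depend on the choice of $p_x$. Therefore
\begin{equation}\label{natural}
\theta_{\gamma(0)}^{-1}\,[f\circ\gamma]\,\theta_{\gamma(1)}=[f'\circ\gamma]\quad\text{for every path $\gamma$ in $X$.}
\end{equation}
For $x\in W$, the groups $f_*(G_n(x))$ form a complete sequence of nontrivial subgroups of $\pi_1(Y,f(x))$. The trivial class is a center because $f$ is continuous. By \eqref{natural} and the continuity of $f'$, the class $\theta_x$ is also a center. So (P4) shows that $\theta_x$ is trivial, and $f(x)=f'(x)$, for all $x\in W$. Taking $x=x_0$ completes the proof of (3).

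For (2), let $Z=X\times I$ and $A=(X\times\{0,1\})\cup(W\times I)$. Start with the functor induced by the map $(x,t)\mapsto f(x)$. Let $\Phi$ be its conjugate by the classes $\theta_x$ at the points $(x,1)$ and by trivial classes elsewhere. Condition (b) of Lemma \ref{extend} holds because $X\setminus W$ is covered by open sets whose loops are killed by $f$.

Let $\gamma$ be a path in $Z$, and let $\gamma_X$ be its projection to $X$. If both endpoints of $\gamma$ are in $X\times[0,1)$, then $\Phi[\gamma]=[f\circ\gamma_X]$. If both are in $(X\times\{1\})\cup(W\times I)$, then $\Phi[\gamma]=[f'\circ\gamma_X]$, by \eqref{natural} and the triviality of $\theta$ on $W$. Each point of $A$ has a neighborhood in $A$ contained in one of these two sets. So condition (a) follows from the continuity of $f$ and $f'$. Lemma \ref{extend} gives a homotopy from $f$ to $f'$ that is stationary on $W$. Its track at $x_0$ represents $\theta_{x_0}=[\overline\alpha*\alpha']$.
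\end{proof}

\begin{rem}
The theorem in \cite{kent1} also says that $\alpha$ is unique when $\phi$ has uncountable image. For a fixed map $f$, this remains true for all $X$ and all one-dimensional or planar $Y$. Indeed, two choices of $\alpha$ differ by an element $z$ that centralizes the image of $\phi$. If $z\neq1$, then Lemma \ref{known}(iii), applied to compact subsets, shows that the centralizer of $z$ is locally cyclic and hence countable. Part (3) of Theorem \ref{main} says what happens when $f$ is allowed to vary.
\end{rem}

\section*{Applications}

Parts (1) and (2) of Theorem \ref{main} give the following at once.

\begin{cor}\label{classify}
Let $X$ be connected, locally path connected and metrizable, and let $Y$ be path connected and admissible. Then $f\mapsto f_*$ is a bijection from the set of free homotopy classes of maps $X\to Y$ to the set of homomorphisms $\pi_1(X,x_0)\to\pi_1(Y,y_0)$ modulo conjugation in $\pi_1(Y,y_0)$.
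\end{cor}

We can now say exactly what the fundamental group of an admissible space determines, with no assumption of local connectedness.

\begin{thm}\label{general}
Let $X$ and $Y$ be path connected admissible spaces. Every isomorphism of their fundamental groups is induced, after a change of base point, by a homotopy equivalence $X^\ell\to Y^\ell$. Hence the groups are isomorphic if and only if $X^\ell$ and $Y^\ell$ are homotopy equivalent.
\end{thm}

\begin{proof}
The spaces $X^\ell$ and $Y^\ell$ are connected, locally path connected and metrizable. A locally path connected space has the same maps into $Y^\ell$ as into $Y$, and the same homotopies. So $Y^\ell$ has the same fundamental group as $Y$, and Corollary \ref{classify} holds with target $Y^\ell$. The same is true of $X^\ell$. Realize the isomorphism and its inverse by maps $f:X^\ell\to Y^\ell$ and $g:Y^\ell\to X^\ell$. Then $g\circ f$ and $f\circ g$ induce the identity up to conjugation, so they are homotopic to the identity maps.
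\end{proof}

\begin{cor}\label{type}
Two connected, locally path connected, admissible spaces are homotopy equivalent if and only if their fundamental groups are isomorphic.
\end{cor}

Corollary \ref{classify} likewise identifies the group of homotopy classes of self-equivalences of such a space with the outer automorphism group of its fundamental group.

\begin{cor}\label{hdim}
A connected, locally path connected, admissible space $X$ is homotopy equivalent to a one-dimensional space if and only if its fundamental group is isomorphic to that of a one-dimensional space.
\end{cor}

\begin{proof}
Suppose that $\pi_1(X,x_0)\cong\pi_1(Y,y_0)$ with $Y$ one-dimensional. We may assume that $Y$ is path connected. By Theorem \ref{general}, $X$ is homotopy equivalent to $Y^\ell$. A metric space has dimension at most one if and only if it has a sequence of open covers, each refining the previous one, with mesh tending to $0$ and with no point in three members of any one cover \cite[7.3.1]{eng}. Given such covers of $Y$, the path components of their members form such covers of $Y^\ell$. So $Y^\ell$ is one-dimensional. The converse is clear.
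\end{proof}

We finish by showing that the hypotheses of Theorem \ref{main} are needed.

\begin{exmp}\label{exlpc}
Local path connectedness of $X$ cannot be dropped, even for compact, path connected, one-dimensional planar $X$ and $Y=S^1$. Let $X$ be the union of circles $C_n$ of radius $1+1/n$ and a circle $C_\infty$ of radius $1$, all internally tangent at a point $o$. The function $X\to C_\infty$ that fixes $C_\infty$ and sends everything else to $o$ is continuous on $X^\ell$. It therefore defines a homomorphism to $\mathbb Z$ with value $1$ on $C_\infty$ and value $0$ on each $C_n$. But a continuous map $X\to S^1$ has the same degree on $C_n$ as on $C_\infty$ for all large $n$.
\end{exmp}

\begin{exmp}\label{exmetric}
Metrizability of $X$ cannot be weakened to paracompactness. Fix a nonprincipal ultrafilter $\mathcal F$ on $\mathbb N$, and let $X$ be a wedge of circles $C_1,C_2,\dots$ at a point $o$. Declare a set open if it meets each $C_n$ in an open set and, in case it contains $o$, contains $C_n$ for all $n$ in some member of $\mathcal F$. Then $X$ is connected, locally path connected, regular and Lindel\"of, hence paracompact.

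Every infinite subset of $\mathbb N$ has an infinite subset not in $\mathcal F$. It follows that a compact subset of $X$ contains the antipode of $o$ in only finitely many circles. So the sum of the winding numbers around all the circles is a well-defined homomorphism to $\mathbb Z$, with value $1$ on each $C_n$. No map to $S^1$ induces it, since each neighborhood of $o$ contains an entire circle.
\end{exmp}

\begin{exmp}\label{exsurface}
The two excluded surfaces are genuine exceptions. Part (2) fails for $X=Y=S^2$. Part (1) fails for the isomorphism $\pi_1(\R P^3)\to\pi_1(\R P^2)$, because a map inducing it would pull the generator of $H^1(\R P^2;\mathbb Z/2)$ back to a class with nonzero cube.
\end{exmp}

\begin{exmp}\label{exdim}
One-dimensional targets cannot be replaced by aspherical two-dimensional ones. Let $Y$ be a mapping telescope of circles with $\pi_1(Y)=\mathbb Q$, which is a locally finite aspherical $2$-complex. Let $X$ be the Hawaiian earring. Winding numbers give a homomorphism $\pi_1(X)\to\mathbb Z^{\mathbb N}$. Since $\mathbb Q$ is divisible, some homomorphism $\mathbb Z^{\mathbb N}\to\mathbb Q$ sends every standard unit vector to $1$. The composite is nontrivial on every circle of $X$, whereas a map from $X$ to a polyhedron is null homotopic on all but finitely many of them.
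\end{exmp}

\end{document}
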